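\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\Large Hopfield pattern recognition from exponentially weak cues on a scale-free neural network}

\bigskip
{\small
An associative memory should restore a stored pattern from a damaged copy. Simulations indicate that a Hopfield model on a Barab\'asi-Albert network, with $N$ neurons and $m$ links per added neuron, largely repairs ten percent damage if $1\ll m\ll N$. Here we prove that it repairs random damage exponentially close to fifty percent, with a number $P=\alpha m$ of patterns proportional to $m$. For small $\alpha$, an initial overlap $\exp(-c/\sqrt\alpha)$ leads to almost complete recognition whenever $c<\kappa$, where $\kappa$ is an explicit constant between 1.55 and 1.60. The proof rests on an exact solution of the first sequential sweep at every load. For that sweep the threshold $\kappa$ is sharp, and a homogeneous network with equally many links has $\kappa<1.13$.
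}

\medskip
PACS: 87.18.Sn, 89.75.Hc, 05.50.+q

\bigskip
Sparse neural networks are cheaper than the fully connected Hopfield model [1], and one wants to know how much associative power they keep. Stauffer, Aharony, Costa and Adler [2] placed the model on the Barab\'asi-Albert (BA) network [3] and observed good recovery from ten percent errors. Further simulations [4] and replica calculations of the equilibrium states [5] followed. The proofs known to us concern other graphs. Koml\'os and Paturi [6] obtained a capacity proportional to the degree, with a small fixed radius of attraction, on complete graphs and on regular graphs with a spectral gap. L\"owe and Vermet [7] treated certain power-law graphs with exponent above three and degrees growing with $N$, losing a factor $\ln N$ in capacity. These results allow adversarial errors, while ours are random, as in [2]. On the complete graph any fixed rate of random errors below one half is corrected with order $N/\ln N$ patterns [8].

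With extremely diluted one-way links there is no feedback, and at small load any weak cue grows [9]. Symmetric links add a retarded self-interaction [10] that opposes this growth. For unfrustrated majority dynamics on trees, Kanoria and Montanari [11] showed that a parallel step multiplies a small bias by roughly the square root of the degree. Dandi et al.\ [12] derived differential equations in the position along a sweep for a block approximation of sequential spin-glass dynamics. We obtain equations of that kind for single-site updates on a sparse Hebbian network, and find that the amplification compounds \emph{within} one sweep.

Each of $N$ neurons has a state $S_i=\pm1$, and $n_{ik}=n_{ki}$ counts the links between $i$ and $k$. A sweep visits $i=1,\dots,N$ in this order and sets
$$S_i\to{\rm sign}(h_i),\qquad h_i=\sum_{k\ne i}n_{ik}J_{ik}S_k.\eqno(1)$$
A zero field leaves $S_i$ unchanged. The couplings store $P$ independent uniformly random patterns,
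$$J_{ik}=\sum_{\mu=1}^P\xi_i^\mu\xi_k^\mu.\eqno(2)$$
Every flip lowers the energy, so a fixed point is reached. The cue is $S_i=s_i\xi_i^1$, with independent signs $s_i$ of mean $\varepsilon>0$; Ref.~[2] used $\varepsilon=0.8$. After $t$ sweeps the overlap is
$$\Psi_t=\frac1N\sum_iS_i\xi_i^1.\eqno(3)$$

In the BA network, sites $1,\dots,m$ form a complete core. Each later site $k$ sends $m_k=m$ links to older sites, one link at a time, with probabilities proportional to the current degrees. Repeated links are kept. For comparison we treat a homogeneous network without a core, in which site $k$ sends $m_k=\lfloor2m(k-1)/N\rfloor$ links to independent uniformly chosen older sites. Both have about $mN$ links. We take the limit
$$m\to\infty,\qquad N/m\to\infty,\qquad P/m\to\alpha\in(0,\infty),\eqno(4)$$
with no condition on the rates. Limits in $\alpha$ are taken afterwards. Site $i$ has a position $u\in(0,1]$ and a degree close to $mD(u)$, where
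$$u=\sqrt{i/N},\ D=1/u\quad\hbox{(BA)};\qquad u=i/N,\ D=2\quad\hbox{(homogeneous)}.$$

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\langle\cdot\rangle$ average over a sign $s$ of mean $\varepsilon$. Define $A(u)$ and $R(u)$ by $A(0)=R(0)=0$ and
$$A'=\psi:=\langle2\Phi(a+sb)-1\rangle,\qquad R'=\frac2{\sqrt D}\langle\phi(a+sb)\rangle,\eqno(5)$$
$$a=\sqrt{D/\alpha}\,[A+\varepsilon(1-u)],\qquad b=\sqrt D\,R.$$
Here $a$ is the signal and $b$ the feedback. The Lipschitz constant $O(\sqrt D)$ is integrable, so the solution is unique. Let $R_0$ solve $R_0'=2D^{-1/2}\phi(\sqrt DR_0)$, $R_0(0)=0$, and put $b_0=\sqrt DR_0$ and
$$\kappa(u)=2\int_0^u\phi(b_0(x))\sqrt{D(x)}\,dx,\qquad\kappa=\kappa(1).\eqno(6)$$
From $\phi\le\phi(0)$ we get $b_0\le0.532u$ for the BA network and $b_0\le0.798u$ for the homogeneous one. Then $1-b_0^2/2\le\phi(b_0)/\phi(0)\le1$ gives
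$$1.55<\kappa_{\rm BA}<1.60,\qquad1.00<\kappa_{\rm hom}<1.13.$$

\medskip\noindent
{\bf Theorem 1.} {\it For either network, let $0<c<\kappa$ and $0<c'<D(1)/2$. There are $\alpha_0,C>0$ such that, if $\alpha\le\alpha_0$ and $\varepsilon\ge\exp(-c/\sqrt\alpha)$, then with probability tending to one
$$1-\Psi_t\le e^{-c'/\alpha}\quad\hbox{for all }t\ge C\ln(1/\alpha),$$
and in particular at the final fixed point.}

\medskip\noindent
{\bf Theorem 2.} {\it For either network and all $\alpha,\varepsilon$, we have $\Psi_1\to\int_0^1(2\psi/D)\,du$ in probability. If $\varepsilon=\exp(-c/\sqrt\alpha)$ and $\alpha\to0$, then $\psi(u)\to1$ where $\kappa(u)>c$, and $\psi(u)\to0$ where $\kappa(u)<c$.}

\medskip
Thus on the BA network the first sweep gives the overlap $1-u_c^2$ with $\kappa(u_c)=c$ if $c<\kappa$, and zero if $c>\kappa$. For comparison, one parallel step needs a cue of order $\sqrt\alpha$ to give a macroscopic overlap.

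To prove the theorems, multiply the spin and the patterns at site $i$ by $\xi_i^1$. The vector of patterns at $i$ becomes $\xi_i=(1,\eta_i)$, and $J_{ik}=1+\eta_i\cdot\eta_k$. Then $\E J=1$, $\E J^2=P$ and $\E|J|^p\le C_pP^{p/2}$. The couplings are pairwise independent, and those at one site are mutually independent.

Let $u_k$ be the position of site $k$, $D_k=D(u_k)$, and $\omega_k=u_k-u_{k-1}$. In the BA core we instead take $\omega_k=u_m/m$ and $u_k=k\omega_k$. Then $1/(2N)\le\omega_k\le(mN)^{-1/2}$, and $2N\omega_k/D_k\to1$ for $u_k\ge\delta>0$. We write $|z|=\sum\omega_j|z_j|$ for the mass of a vector $z\in[-1,1]^N$, and likewise for sets. The core has mass $o(1)$ and its internal links affect no other field. We omit those links from all sums and allow the core spins to be arbitrary; in particular $m_k=0$ there. Estimates $o(\cdot)$ and $O(\cdot)$ for random quantities hold in probability.

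\medskip\noindent
{\bf Lemma 1.} {\it There are random weights $w_j$, with partial sums $W_k$ and $W_N=1$, given which all links are independent and a link of $k$ chooses $j<k$ with probability $w_j/W_{k-1}$. With $v_k=m_k/(2mNW_{k-1})$ and $v_1=0$,}
$$\|w-\omega\|_1+\|v-\omega\|_1+\sqrt{mN}\,(\|w\|_2^2+\|v\|_2^2)\to0.\eqno(7)$$

\noindent{\it Proof.} For the homogeneous network take $w=\omega$. For the BA network we use the urn representation of [13]. Later links that land in $\{1,\dots,j\}$ are shared between $j$ and its predecessors as in a P\'olya urn, independently for each $j$. De Finetti's theorem gives $W_k=\prod_{l>k}(1-\zeta_l)$ for $k\ge m$ and $w_j=\zeta_jW_j$ for $j>m$, with independent $\zeta_j\sim{\rm Beta}(m,m(2j-m-2))$. The core shares $W_m$ by an independent Dirichlet$(m-1,\dots,m-1)$ law.

The variable $\zeta_j$ has mean $1/(2j-m-1)$ and relative variance at most $1/m$. The beta moments also give
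$$\E W_k^p=\Big(\frac{2k-m}{2N-m}\Big)^{p/2}(1+O(1/k)),\qquad p=1,2,-2,\quad k\ge m.$$
Hence $\E w_j^2,\E v_j^2\le C/(N\max(j,m))$, whose sum is $O(N^{-1}\ln(N/m))=o((mN)^{-1/2})$. Also $w_j/\omega_j$ and $v_j/\omega_j$ tend to 1 in mean, uniformly for $j\ge\delta N$. Earlier sites contribute $O(\sqrt\delta)$ to the expected $\ell^1$ norms. $\square$

\medskip
We may therefore condition on a sequence of weights obeying (7). For $j<k$ put
$$\ell_{kj}=\E n_{kj}=2mNv_kw_j,\qquad q_{kj}=\frac{w_j}{W_{k-1}-W_{j-1}}.$$
For every $\tau>0$ we have $\sum_jw_jq_{kj}\le\tau+\|w\|_2^2/\tau$. Together with (7) this gives
$$\sum_{j<k}\ell_{kj}(\ell_{kj}+q_{kj})=o(mN).\eqno(8)$$
The next lemma bounds the interference between patterns for all states at once. Maxima are over $x,y\in[-1,1]^N$, and $[d]=\|d\|_1+2\sqrt P\|d\|_2$.

\medskip\noindent
{\bf Lemma 2.} {\it (a) For deterministic $c_k,d_j\ge0$,
$$\E\max\Big|\sum_{j<k}c_kd_jx_ky_j\,\eta_k\cdot\eta_j\Big|\le4[c][d].$$
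(b) For a deterministic set $I$, $\sum_{j\in I}\omega_j\eta_j\eta_j^T$ is within $o(1)$ of $|I|$ times the identity in operator norm.

\noindent(c) Uniformly in $z\in[-1,1]^N$, $\|\sum\omega_jz_j\eta_j\|\le2|z|^{3/4}+o(1)$.

\noindent(d) $\max|\sum_{j<k}\omega_k\omega_jx_ky_j(J_{kj}^2/P-1)|=o(1)$.}

\medskip\noindent
{\it Proof.} For a 1-Lipschitz $F$ and any bounded deterministic collection of vector families $(Q_k)$, symmetrization and contraction [14] give
$$\E\sup_Q\sum c_k[F(\eta_k\cdot Q_k)-\E F(\eta_k\cdot Q_k)]\le2\,\E\sup_Q\sum c_k\eta_k\cdot Q_k.\eqno(9)$$
In particular $\E\sup_{\|Q\|=1}\sum d_j|\eta_j\cdot Q|\le[d]$.

The sum in (a) is four times the average, over a uniform subset $T$ of sites, of its restriction to $k\in T$, $j\notin T$. Fix $T$, condition on the patterns outside it, and set $Q_k=\sum_{j<k,\,j\notin T}d_jy_j\eta_j$. Maximizing over $x$ gives $\sum_{k\in T}c_k|\eta_k\cdot Q_k|$. By (9), its maximum over $y$ has expectation at most
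$$\|c\|_1[d]+2\sum_{j\notin T}d_j\,\E\Big|\eta_j\cdot\!\!\sum_{k>j,\,k\in T}\!\!c_k\eta_k\Big|\le[c][d].$$

For (b), Bernstein's inequality on a $1/4$-net of the sphere, of size at most $9^P$, bounds the deviation by $O(\sqrt P\|\omega\|_2+P\|\omega\|_\infty)=o(1)$.

For a unit vector $Q$, the bound $\E(\eta\cdot Q)^4\le3$ gives $\E(|\eta\cdot Q|-\theta)_+\le1/(3\theta^3)$. By (9), the norm in (c) is thus at most $\theta|z|+1/(3\theta^3)+o(1)$ for each fixed $\theta$. Choose $\theta$ near $|z|^{-1/4}$ from a fine finite grid.

For (d), put $X_{kj}=(J_{kj}^2/P-1)1_{j<k}$. Two uses of Cauchy--Schwarz bound the fourth power of the maximum by $\sum\omega_k\omega_{k'}\omega_j\omega_{j'}X_{kj}X_{k'j}X_{kj'}X_{k'j'}$. For $j<k,k'$, averaging $X_{kj}X_{k'j}$ over $\eta_j$ gives $2(J_{kk'}^2-P)/P^2$. So terms with distinct indices have expectation at most $8/P^2$. The other terms have bounded expectation and total weight $o(1)$. $\square$

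\medskip
Writing $v_kw_j-\omega_k\omega_j=(v_k-\omega_k)w_j+\omega_k(w_j-\omega_j)$, we get from (a) and (7)
$$\max\Big|\sum_{j<k}(\ell_{kj}-2mN\omega_k\omega_j)J_{kj}x_ky_j\Big|=o(mN).\eqno(10)$$

Now we solve the first sweep, whose result we call $\sigma$. We reveal the patterns and the cue first, and reveal the links from younger sites to $j$ only when $j$ is updated. Let $\E_j$ be the conditional expectation just before this step. Each link of $k>j$ that is not yet placed goes to $j$ with probability $q_{kj}$, independently of the others. Put $p_{kj}=1-W_{j-1}/W_{k-1}$ and
$$\lambda_{kj}=\E_jn_{kj}=\ell_{kj}\rho_{kj}.$$
Here $\rho_{kj}$ is the number of unplaced links of $k$ divided by its mean $m_kp_{kj}$. It is a martingale in $j$, with mean 1 and variance $(1/p_{kj}-1)/m_k$. These martingales are independent of each other, of the patterns and of the cue. Consequently $\E\lambda_{kj}^2\le\ell_{kj}(\ell_{kj}+q_{kj})$ and
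$$\sum_j\E|\lambda_{kj}-\ell_{kj}|\le\sqrt{m_k}\int_0^1p^{-1/2}dp=2\sqrt{m_k}.$$
With (7) and Lemma 2(d) this yields
$$\max\Big|\sum_{j<k}(\lambda_{kj}J_{kj}^2/P-2mN\omega_k\omega_j)x_ky_j\Big|=o(mN).\eqno(11)$$

Fix $\delta_1>0$. In the following five steps we study the updates at sites with $u\le1-\delta_1$, and constants may depend on $\alpha$ and $\delta_1$. We write $f_k\approx f_k'$ if the sum of $\omega_k\min(1,|f_k-f_k'|)$ over these sites is $o(1)$. It suffices that $N^{-1}\sum|f_k-f_k'|=o(1)$.

\medskip\noindent
{\it Step 1: the younger neighbours.} Split $h_j=g_j+Y_j$, where $g_j$ comes from older sites and is already known, and $Y_j=\sum_{k>j}n_{kj}J_{kj}s_k$. The variable $\E_jY_j$ has mean $\varepsilon\sum_k\ell_{kj}$ and variance at most $P\sum_k\E\lambda_{kj}^2$. Thus (7), (8) and (11) give
$$\E_jY_j/m\approx\varepsilon D_j(1-u_j),\qquad{\rm Var}_j(Y_j/m)\approx\nu_j^2:=\alpha D_j(1-u_j).$$
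The third moments obey $m^{-3}\sum_k\lambda_{kj}|J_{kj}|^3\approx0$. By the Berry--Esseen theorem, the conditional law of $h_j/m$ is at Kolmogorov distance $\approx0$ from the normal law with mean $\nu_j\Gamma_j$ and variance $\nu_j^2$, where
$$\Gamma_j=[g_j/m+\varepsilon D_j(1-u_j)]/\nu_j.\eqno(12)$$
Hence $\E_j\sigma_j\approx2\Phi(\Gamma_j)-1$. Define $\chi_j=2\phi(\Gamma_j)/\nu_j$, which is bounded.

It remains to find $g_k$. We split it into a feedback term, a direct term and a martingale:
$$g_k=\sum_{j<k}O_{kj}+\sum_{j<k}\lambda_{kj}J_{kj}\sigma_j+\sqrt{Pm_k}\,M_k,\qquad O_{kj}=J_{kj}\E_j[(n_{kj}-\lambda_{kj})\sigma_j].$$

\noindent
{\it Step 2: the feedback.} Let $f$ be smooth, nondecreasing and equal to the sign function outside $[-\theta,\theta]$. Put $X_j=\sigma_j-f(h_j/m)$. Step 1 gives $\sum_j\E_jX_j^2\le(C\theta+o(1))N$. The centred indicators of the unplaced links are conditionally orthogonal. By Bessel's inequality and Cauchy--Schwarz,
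$$\sum_{j<k}|J_{kj}\E_j[(n_{kj}-\lambda_{kj})X_j]|\le\Big(\sum\lambda_{kj}J_{kj}^2\Big)^{1/2}\Big(\sum\E_jX_j^2\Big)^{1/2}\le(C\sqrt\theta+o(1))mN.$$
For one link from $k$, with indicator $\iota$, $q=q_{kj}$ and $J=J_{kj}$, Taylor's formula gives
$$\E_j[(\iota-q)f(h_j/m)]=q(1-q)\Big[\frac{Js_k}m\E_jf'(h_j/m)+O_\theta(J^2/m^2)\Big].$$
After multiplication by $J$, the remainders sum to $O_\theta(\sqrt mN)$. By (8) we may replace $1-q$ by 1. By Step 1, the bounded quantity $\E_jf'(h_j/m)$ differs from $\chi_j$ by $O(\theta)$ plus a term $\approx0$. By (11), replacing it by $\chi_j$ costs at most $(C\theta+o(1))mN$. Letting $\theta\to0$ gives $\sum|O_{kj}-s_k\lambda_{kj}J_{kj}^2\chi_j/m|=o(mN)$. Since (11) is uniform in $x$ and $y$,
$$\frac1m\sum_{j<k}O_{kj}\approx s_k\alpha D_k\sum_{j<k}\omega_j\chi_j.\eqno(13)$$

\noindent
{\it Step 3: the direct term.} Cut the $u$ axis into $K$ equal blocks. Let $\tilde\rho_{kj},\tilde p_{kj}$ be the values of $\rho_{kj},p_{kj}$ at the first site of the block containing $j$. For $u_k\ge\delta$ and large $N$ we have $\tilde p_{kj}-p_{kj}\le\tau:=2/(K\delta)$. The martingale variance then gives
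$$\E\sum_j\ell_{kj}|\rho_{kj}-\tilde\rho_{kj}||J_{kj}|\le\sqrt{Pm_k}\int_0^1\min(p^{-1/2},\sqrt\tau/p)\,dp.$$
The integral vanishes as $K\to\infty$. For fixed $K$, each block factor $\tilde\rho$ is $\approx1$. It multiplies a block sum of $\ell_{kj}J_{kj}\sigma_j$, whose modulus averaged over $k$ is $O(m)$ by Lemma 2(a). So we may replace $\lambda$ by $\ell$, and (10) gives
$$\frac1m\sum_{j<k}\lambda_{kj}J_{kj}\sigma_j\approx D_k\sum_{j<k}\omega_jJ_{kj}\sigma_j.\eqno(14)$$

\noindent
{\it Step 4: the martingale.} Let $I$ be a fixed $u$ interval away from 0, $F$ a bounded Lipschitz function, $s=\pm1$, and $Z$ standard normal. We claim that
$$\Big\|\sum_{k\in I,\,s_k=s}\omega_k\xi_k[F(M_k)-\E F(Z)]\Big\|=o(1).\eqno(15)$$
This says that the noise is Gaussian and does not align with any combination of patterns.

Write $M_k=\sum_j\Delta_{kj}$, with $\sqrt{Pm_k}\Delta_{kj}=(n_{kj}-\lambda_{kj})J_{kj}\sigma_j-O_{kj}$. The right side differs from $n_{kj}J_{kj}\sigma_j$ by at most $3\lambda_{kj}|J_{kj}|$. By (8), this difference and the repeated links contribute $o(1)$ on average to $\sum_j\Delta_{kj}^2$. Each other link contributes $J_{kj}^2/(Pm_k)$, and these couplings are independent with $\E J^4\le3P^2$. Hence $\sum_j\Delta_{kj}^2\approx1$ and $\sum_{k\in I}\omega_k\E\max_j\Delta_{kj}^2\to0$.

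Following McLeish [15], for real $\theta$ put
$$\Pi_k=\prod_{j<k}\Big(1+{\rm i}\theta\Delta_{kj}1\Big\{\sum_{l<j}\Delta_{kl}^2\le2\Big\}\Big).$$
Expand the logarithm and use $|\Pi_k|^2\le e^{2\theta^2}(1+\theta^2\max_j\Delta_{kj}^2)$. This gives $\sum_{k\in I}\omega_k|\Pi_k-e^{{\rm i}\theta M_k+\theta^2/2}|^2=o(1)$.

The vector $V=\sum\omega_k\xi_k(\Pi_k-1)$, summed as in (15), is the end point of a martingale. Its $j$th increment is the conditional centring of
$$\sigma_j\sum_{k>j}\omega_k\xi_kc_{kj}(n_{kj}-\lambda_{kj})J_{kj}/\sqrt{Pm_k},$$
with predictable $|c_{kj}|\le|\theta|e^{\theta^2}$. The factor $\sigma_j$ drops out of the norm, and the $n_{kj}$ are conditionally independent. Therefore $\E\|V\|^2\le C_\theta P\sum\omega_k^2\to0$.

Lemma 2(b) gives, for all $z$,
$$\Big\|\sum_{k\in I}\omega_kz_k\xi_k\Big\|^2\le(2|I|+o(1))\sum_{k\in I}\omega_k|z_k|^2.\eqno(16)$$
This proves (15) for $F(x)=e^{{\rm i}\theta x}$. A general $F$ can be approximated on any compact interval by uniformly bounded trigonometric polynomials. Since $\E M_k^2\le1$, another use of (16) proves the claim.

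\medskip\noindent
{\it Step 5: closing the equations.} With sums over $u_j\le u$, define
$$A_N(u)=\sum\omega_j\sigma_j,\qquad B_N(u)=\sum\omega_j\sigma_j\eta_j,\qquad R_N(u)=\sqrt\alpha\sum\omega_j\chi_j,$$
$$e(u)=\limsup\E\min(1,|A_N-A|+|R_N-R|+\|B_N\|).$$
Lemma 2(c) gives $e(\delta)\le C\delta^{3/4}$. The $\sigma_j-\E_j\sigma_j$ are martingale differences and $P\|\omega\|_2^2\to0$. So by Step 1 we may replace $\sigma_j$ by $2\Phi(\Gamma_j)-1$ in $A_N$ and $B_N$, with error $o(1)$. Equations (12)--(14) and $m_k/m\approx u_kD_k$ give
$$\sqrt{1-u_k}\,\Gamma_k\approx\sqrt{u_k}M_k+s_k\sqrt{D_k}R_N(u_k)+\sqrt{D_k/\alpha}\Big[\sum_{j<k}\omega_jJ_{kj}\sigma_j+\varepsilon(1-u_k)\Big].$$

On a block $I=(u,u+\tau]$ with $u\ge\delta$, compare $\Gamma_k$ with
$$\Gamma_k^0=[\sqrt uM_k+a(u)+s_kb(u)]/\sqrt{1-u}.$$
They differ by at most $C\sqrt D(|A_N-A|+|R_N-R|+|\eta_k\cdot B_N|)$, evaluated at $u$, plus a remainder. The remainder has three parts: terms $\approx0$, terms $O_\delta(\tau)(1+|M_k|+|\eta_k\cdot B_N|)$, and the contribution of sites $j\in I$. By Lemma 2(a), the last has $\omega$-weighted absolute sum $O_\delta(\tau^2)+o(1)$ in mean. By Lemma 2(b), $\sum_{k\in I}\omega_k(\eta_k\cdot B_N)^2\le(\tau+o(1))\|B_N\|^2$.

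Since $\Phi$ and $\phi$ are bounded and Lipschitz, (16) shows that replacing $\Gamma$ by $\Gamma^0$ in the increments over $I$ costs at most $C\tau\sqrt{D(u)}\,e(u)+C_\delta\tau^{3/2}$ in $e$. The increments formed with $\Gamma^0$ are evaluated by (15), using $\sum_{k\in I,\,s_k=s}\omega_k\xi_k=\frac\tau2(1+\varepsilon s)(1,0)+o(1)$ and
$$\E\Phi\Big(\frac{\sqrt uZ+x}{\sqrt{1-u}}\Big)=\Phi(x),\qquad\E\phi\Big(\frac{\sqrt uZ+x}{\sqrt{1-u}}\Big)=\sqrt{1-u}\,\phi(x).$$
The result is $\tau$ times the right sides of (5) for $A_N$ and $R_N$, and zero for $B_N$. Thus
$$e(u+\tau)\le(1+C\tau\sqrt{D(u)})\,e(u)+C_\delta\tau^{3/2},$$
with $C$ independent of $\delta$. As $\sqrt D$ is integrable, letting $\tau\to0$ and then $\delta\to0$ gives $e=0$. Finally let $\delta_1\to0$. A fine grid and Lemma 2(c) give
$$\sup_u|A_N(u)-A(u)|+\sup_u\|B_N(u)\|=o(1).\eqno(17)$$
Since $1/N$ is asymptotically $2\omega_k/D_k$, the formula for $\Psi_1$ follows.

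\medskip
Next we extract the exponential amplification from (5). As $D$ is nonincreasing, $0\le b\le\sqrt{2/\pi}<1$. Also
$$\psi=\int_{-a}^a\phi(b+x)\,dx+\varepsilon[\Phi(a+b)-\Phi(a-b)],\eqno(18)$$
so $\psi$ and $a$ stay nonnegative. Moreover
$$\langle\phi(a+sb)\rangle=\phi(b)e^{-a^2/2}(\cosh ab-\varepsilon\sinh ab)\le\phi(b).$$
By comparison $b\le b_0$, and (18) gives $\psi\ge\phi(b_0)\int_{-a}^ae^{-x^2/2}dx$.

Suppose $\varepsilon\ge e^{-c/\sqrt\alpha}$, and $\kappa(u_1)>c$ with $u_1<1$. Choose $0<u_0<u_*<u_1$ and $\theta>0$ with $e^{-\theta^2/2}[\kappa(u_*)-\kappa(u_0)]>c$. The function $z=A+\varepsilon(1-u_1)$ is nondecreasing. On $[u_0,u_*]$, as long as $z\le\theta\sqrt{\alpha/D(u_0)}$, we have
$$z'/z\ge e^{-\theta^2/2}\kappa'(u)/\sqrt\alpha.$$
For small $\alpha$, this forces $z$ above that level by $u_*$. On $[u_*,u_1]$ the signal $a$, and hence $\psi$, is then bounded below independently of $\alpha$ and $\varepsilon$. So is $A(u_1)$. Consequently
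$$\psi\to1\quad\hbox{as }\alpha\to0,\quad\hbox{uniformly in }u\in[u_1,1]\hbox{ and }\varepsilon\ge e^{-c/\sqrt\alpha}.\eqno(19)$$

Conversely, let $\varepsilon=e^{-c/\sqrt\alpha}$ and $\kappa(u_1)<c$, and put $y=A+\varepsilon(1-u)$. As long as $y\le\alpha$ we have $a\le\sqrt{\alpha D}$, and Gronwall's inequality gives $R-R_0=O(\sqrt\alpha)$. By (18), $y'\le2a\max_{|x-b|\le a}\phi(x)$. Dominated convergence gives $\sqrt\alpha\ln(y/\varepsilon)\le\kappa(u_1)+o(1)$ on $[0,u_1]$. So $y$ never reaches $\alpha$ there, and $\psi(u_1)\le a+\varepsilon\to0$. This completes the proof of Theorem 2.

\medskip
For the later sweeps we use estimates valid for all states, following the contraction scheme of [6]. Define
$$H(x,y)=\frac1{2mN}\sum_{j<k}n_{kj}J_{kj}x_ky_j,\qquad\beta(y)=\max_I\Big\|\sum_{j\in I}\omega_jy_j\eta_j\Big\|,$$
where $I$ ranges over intervals of sites.

\medskip\noindent
{\bf Lemma 3.} {\it There is an absolute constant $C$ such that, uniformly in $x,y\in\{0,\pm1\}^N$ and with $r=\max(|x|,|y|)$,
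$$\Big|H(x,y)-\sum_{j<k}\omega_k\omega_jx_ky_j\Big|\le C\sqrt\alpha\,r^{6/5}+\min\{|x|^{1/2}\beta(y),|y|^{1/2}\beta(x)\}+o(1).$$
In particular, for $\alpha\le1$, Lemma 2(c) gives $|H(x,y)|\le Cr^{6/5}+o(1)$.}

\medskip\noindent
{\it Proof.} We first replace $n$ by $\ell$. Discarding couplings with $|J|>m^{3/4}$ changes the sums by $o(mN)$, by the fourth moment. Pairwise independence and (8) give $\sum\ell_{kj}J_{kj}^8\le CP^4mN$ with probability tending to one. Condition on such patterns, and fix $r>0$ and $x,y$ of mass at most $r$. The sum over links has independent terms bounded by $m^{3/4}$. By H\"older's inequality its variance is at most $CPmN(r^2+o(1))^{3/4}$.

The supports contain at most $2rN$ sites, so there are at most $\exp(CNr^{9/10})$ pairs $x,y$. Bernstein's inequality and a union bound limit all deviations to
$$C(PmNr^{3/2}\cdot Nr^{9/10})^{1/2}+Cm^{3/4}N=mN(C\sqrt\alpha\,r^{6/5}+o(1)).$$
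Apply this to $r=1,\frac12,\frac14,\dots$, with the number of values growing sufficiently slowly.

By (10), it remains to bound $\sum_{j<k}\omega_k\omega_jx_ky_j\,\eta_k\cdot\eta_j$. Cut the $u$ axis into $K$ equal blocks. By Lemma 2(a), pairs within a block contribute at most $4/K+o(1)$ in mean. For $k$ in a given block, the earlier blocks supply a common vector of norm at most $\beta(y)$. Cauchy--Schwarz and Lemma 2(b) bound the total by $|x|^{1/2}\beta(y)+o(1)$. Exchanging the roles of $x$ and $y$ gives the other bound. Let $K\to\infty$. $\square$

\medskip
We can now prove Theorem 1. By (19) and $\psi\ge0$, there is $\delta>0$, depending only on $c$, such that $u+\int_u^1\psi\ge\delta$ for all $u$ and all small $\alpha$. By (17), $\beta(\sigma)=o(1)$. The constant vector also has $\beta(1)=o(1)$, by second moments on a grid and Lemma 2(c).

At any moment of the second sweep, let $E$ be the set of non-core sites assigned $-1$ so far. Let $y$ equal the new spins on visited sites and $+1$ elsewhere. Then $\beta(y)\le4|E|^{3/4}+o(1)$. Each site of $E$ had a nonpositive field, so $H(1_E,y)+H(\sigma,1_E)\le0$. By (17),
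$$\sum_{j<k}\omega_jy_j+\sum_{j>k}\omega_j\sigma_j\ge\delta-2|E|-o(1)$$
for every $k$. Lemma 3 therefore gives
$$|E|\,(\delta-2|E|-4|E|^{1/4})\le C\sqrt\alpha+o(1).$$
Fix any sufficiently small $\gamma_0>0$. For small $\alpha$ this inequality excludes $|E|\in[\gamma_0/2,\gamma_0]$. Since $|E|$ starts at zero and grows in steps $o(1)$, the wrong sites after the second sweep have mass below $\gamma_0$.

Let $h_k^*=\sum_jn_{kj}J_{kj}$ be the field in the exact pattern. Given the graph, it is the degree of $k$ plus $P-1$ independent, identically distributed centred terms. Each has variance $V_k=\sum_jn_{kj}^2$ and fourth moment at most $3V_k^2$. By (7) and (8), the degree and $V_k$, divided by $m$, are both $\approx D_k$, now over all sites. For two unlinked sites the terms are uncorrelated, and linked pairs have total weight $o(1)$. The bivariate central limit theorem and Chebyshev's inequality show, for $0<\theta<1$, that the set $\{k:h_k^*\le2mN\omega_k\theta\}$ has limiting mass
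$$\int_0^1\Phi(-(1-\theta)\sqrt{D/\alpha})\,du\le\pi_\alpha:=\exp[-(1-\theta)^2D(1)/(2\alpha)].$$
Choose $\theta$ with $(1-\theta)^2D(1)/2>c'$.

In any later sweep, let $E$ be the set of wrong sites at its start, and $E'$ the set of sites assigned $-1$ so far. Let $G$ consist of the non-core sites of $E'$ with $h_k^*>2mN\omega_k\theta$. Summing their nonpositive fields gives
$$\theta|G|\le2H(1_G,1_{E'})+2H(1_E,1_G).$$
By Lemma 3, with $C_1$ depending only on $\theta$,
$$|E'|\le\pi_\alpha+C_1(|E|^{6/5}+|E'|^{6/5})+o(1).$$
Take $\gamma_0$ with $C_1\gamma_0^{1/5}\le1/4$, and then $\alpha$ so small that $\pi_\alpha\le\gamma_0/4$. If $|E|\le\gamma_0$, the growing mass $|E'|$ again cannot reach $\gamma_0$. The error mass $\gamma_t$ after $t\ge2$ sweeps thus satisfies
$$\gamma_{t+1}\le2\pi_\alpha+\tfrac43C_1\gamma_t^{6/5}.$$
This holds on a single event of probability tending to one, for all $t$. Hence $\gamma_t$ falls doubly exponentially, drops to at most $4\pi_\alpha$ within $O(\ln(1/\alpha))$ sweeps, and stays there. Finally $1-\Psi_t\le4\gamma_t\le16\pi_\alpha\le e^{-c'/\alpha}$ for small $\alpha$. This proves Theorem 1.

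\medskip
Equation (5) also covers the overloaded BA network, for which Ref.~[2] reported a plateau approached by a power law. As $\alpha\to\infty$, the limit of $\Psi_1$ is
$$\varepsilon r_0+r_1\alpha^{-1/2}+o(\alpha^{-1/2}),\qquad0.23<r_0<0.29,\quad r_1>0.\eqno(20)$$
Indeed, the derivatives of (5) with respect to $A$, $R$ and $\alpha^{-1/2}$ have integrable bounds, so the solution is differentiable in $\alpha^{-1/2}$ at zero. There $b=b_0$ and $r_0=\int_0^12u[2\Phi(b_0)-1]\,du$. The bounds on $r_0$ follow from $0.46u\le b_0\le0.532u$. At this order $y_0=A+\varepsilon(1-u)$ lies between $\varepsilon(1-u)$ and $\varepsilon$. The first correction to $R$ solves $R_1'=-2b_0\phi(b_0)(R_1+\varepsilon y_0)$ with $R_1(0)=0$, so $0\ge R_1\ge-0.213\varepsilon^2u^2$. Thus
$$r_1=4\int_0^1\sqrt u\,\phi(b_0)(y_0+\varepsilon R_1)\,du\ge4\varepsilon\phi(0)\Big(0.86\cdot\frac4{15}-0.213\cdot\frac27\Big)>0.$$
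For $\varepsilon=0.8$ the plateau lies between 0.18 and 0.24, and the exponent is $1/2$. The fits in [2] gave 0.19 and 0.6. They concern the final state at $m=3$, which (20) does not cover.

Ref.~[2] asked whether the efficient recovery is due to the mean coordination number alone. For weak cues, the rest of the degree profile matters too. If $1.13<c<1.55$, the first sweep turns a cue $e^{-c/\sqrt\alpha}$ into a macroscopic overlap on the BA network, but not on the homogeneous network with equally many links. We have not computed $\alpha_0$, and $\kappa$ is proved sharp only for the first sweep. It remains open how much further the later sweeps lower the critical cue, and whether that cue is positive at all for small $\alpha$.

\bigskip
\parindent0pt\parskip3pt
{\small
[1] J. J. Hopfield, Proc. Natl. Acad. Sci. USA 79, 2554 (1982).

[2] D. Stauffer, A. Aharony, L. da F. Costa and J. Adler, Eur. Phys. J. B 32, 395 (2003); cond-mat/0212601.

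[3] A.-L. Barab\'asi and R. Albert, Science 286, 509 (1999).

[4] P. N. McGraw and M. Menzinger, cond-mat/0304021; J. J. Torres, M. A. Mu\~noz, J. Marro and P. L. Garrido, cond-mat/0310205.

[5] I. P\'erez Castillo et al., J. Phys. A 37, 8789 (2004); D.-H. Kim, J. Park and B. Kahng, arXiv:1608.01071.

[6] J. Koml\'os and R. Paturi, Neural Networks 1, 239 (1988); J. Comput. Syst. Sci. 47, 350 (1993).

[7] M. L\"owe and F. Vermet, Bernoulli 21, 1884 (2015).

[8] D. Burshtein, IEEE Trans. Inf. Theory 40, 838 (1994).

[9] B. Derrida, E. Gardner and A. Zippelius, Europhys. Lett. 4, 167 (1987).

[10] T. L. H. Watkin and D. Sherrington, J. Phys. A 24, 5427 (1991); A. C. C. Coolen, cond-mat/0006011.

[11] Y. Kanoria and A. Montanari, Ann. Appl. Probab. 21, 1694 (2011).

[12] Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborov\'a, arXiv:2506.09877.

[13] N. Berger, C. Borgs, J. T. Chayes and A. Saberi, Ann. Probab. 42, 1 (2014).

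[14] M. Ledoux and M. Talagrand, {\it Probability in Banach Spaces} (Springer, 1991), Chaps. 4 and 6. For the decoupling and net arguments see R. Vershynin, {\it High-Dimensional Probability} (Cambridge, 2018), Chaps. 4 and 6.

[15] D. L. McLeish, Ann. Probab. 2, 620 (1974).
}

\end{document}
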